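# Equivalence of MSO Transductions on Countable Scattered Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalence of transductions definable in monadic second-order logic (MSO) is known to be decidable on finite words, finite trees and ω-words. In these settings, different outputs differ at some finite position. In this paper, we prove that equivalence remains decidable when the inputs are arbitrary infinite trees or countable words, and the outputs are arbitrary countable scattered words, compared up to isomorphism. No bound is placed on the rank of the outputs. We show that equivalent transductions produce their limit points along the same input branches, except inside ordinal powers of finitely many regular words, and we then compare the exponents of these powers. We also decide whether two transductions agree on all regular inputs, which is a strictly weaker property.

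## 1 Introduction

**Background and Motivation** The basic algorithmic question about MSO transductions is whether two of them compute the same function. It is decidable for finite words [10, 7], finite trees [8] and finite unordered trees [4]. On infinite objects, it is decidable for transformations of ω-words into ω-words [2] and into trees [1].

The theory of regular *languages* reaches much further. It covers countable scattered words [5], which include bi-infinite words and words of ordinal length, and indeed all countable words [15, 6]. To our knowledge, no equivalence test for transductions has been published in this setting, even for bi-infinite outputs. The closest result is Thomas's algorithm for isomorphism of regular words [16] (see also [3]), which is the case of constant transductions.

The usual test searches for a number $n$ such that the $n$-th output letters differ. Beyond ω, this fails for three reasons. Positions need not have addresses, since a bi-infinite word can be shifted. Concatenation is not cancellative. Finally, a counterexample need not exist among the regular inputs.

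**Contributions** We consider MSO transductions from infinite binary trees to countable scattered words.

- We prove that their equivalence is decidable (Theorem 7.2). This includes transductions whose inputs are countable words.
- We prove that agreement on all regular inputs is decidable, and that it holds exactly when no MSO sentence ever distinguishes the two outputs (Theorem 7.1).
- We establish a dichotomy behind both results. A limit point in an output can either be made recognisable by changing the input, or it looks like a limit point of an ordinal power of one of finitely many words (Lemma 4.4).

Section 3 describes the part of the output that is produced along one input branch. Section 4 matches the recognisable limit points of the two outputs, which cuts them into corresponding gaps. Section 5 turns each gap into a sequence of letters and ordinal exponents, and aligns these sequences. Section 6 compares the exponents, and Section 7 derives the main results. The longer proofs are given in full in the appendix.

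A small example separates the two theorems. Let the input be a unary word of limit ordinal length $\omega\cdot\alpha$. The transduction $g$ copies it. The transduction $f$ first lists the positions that have no immediate predecessor, and then copies the input. The outputs have lengths $\omega\cdot\alpha$ and $\alpha+\omega\cdot\alpha$. These are equal for $\alpha<\omega^\omega$, and hence on all regular inputs. For $\alpha=\omega^\omega$, they are $\omega^\omega$ and $\omega^\omega\cdot2$.

## 2 Preliminaries

### 2.1 Scattered Words

A *word* is a countable linear order labelled by a finite alphabet. All our words are *scattered*, meaning that they have no suborder isomorphic to $\mathbb Q$. A *factor* is an interval of a word. We write $w^L$ for the concatenation of copies of $w$ along an order $L$, and $\omega^*$ for the reverse of $\omega$. An order is *locally well-ordered* if each closed bounded interval is well-ordered.

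The cuts of a word, including the two trivial ones, form a countable compact space. The *rank* of a cut is its Cantor–Bendixson rank. The rank of a word is the largest rank of its cuts, and only finitely many cuts attain it. Finite words have rank 0, and words of type $\omega$ or $\mathbb Z$ have rank 1. For finite $n$, having rank at most $n$ is MSO-definable.

A *right end* is a cut whose left part is nonempty and has no last position. Its *tails* are the nonempty intervals that stop at this cut. *Left ends* are symmetric. If a cut carries both, we order the right end first. The rank of an end is the least $\rho$ such that some tail has only cuts of rank below $\rho$ in its interior. Two ends of the same direction have the same *germ* if they have isomorphic tails. We usually argue for right ends only.

A *$\rho$-sequence* is a maximal sequence of cuts of rank $\rho$ with no cut of rank at least $\rho$ between neighbours. Its *spelling* lists the isomorphism types of the intervals between neighbours. An end of rank $\rho+1$ is the limit of a $\rho$-sequence. The least eventual period of that spelling, if there is one, is the *period* of the end.

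*Regular words* are built from finite words by concatenation and the powers $\omega$ and $\omega^*$. Each is effectively defined up to isomorphism by an MSO sentence [16]. Induction on expressions gives two further facts.

- **(R1)** A regular word has finitely many germs, each with a tail $p^\omega$ or $p^{\omega^*}$ for a regular $p$.
- **(R2)** For each $\rho$, the $\rho$-sequences of a regular word have finitely many spellings, each ultimately periodic in both directions.

We also use the theorem of Fine and Wilf [9]: a sequence of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

### 2.2 Transductions and Types

A *tree* is a labelling of $\{0,1\}^*$ by a finite alphabet. It is *regular* if it has finitely many distinct subtrees. By Rabin's theorems [14], satisfiability of MSO on trees is decidable, and satisfiable formulas have regular models.

A *transduction* $f$ consists of MSO formulas defining a domain $D$ of trees and, for $t\in D$, a word $f(t)$. Its positions are taken from a fixed finite number of copies of the nodes of $t$. Two transductions *agree* on $t$ if $f(t)\cong g(t)$.

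A *counting formula* has the form $\exists\bar X(\theta\wedge\beta)$. Here $\theta$ is an MSO formula, and $\beta$ is a Presburger constraint on the sizes of some of the sets $\bar X$, which must be finite. The next lemma is the argument of [8] on infinite trees; see [11] for a more general decidability result.

**Lemma 2.1.** *Satisfiability of counting formulas is decidable. A satisfiable one has a model in which the tree and the sets $\bar X$ are regular.*

*Proof.* Take a parity tree automaton for $\theta$. An accepted tree has a finite prefix containing all counted nodes, followed by subtrees without counted nodes. The prefixes that can be completed in this way are the derivation trees of a context-free grammar. Their size vectors are effectively semilinear by Parikh's theorem, and the completing subtrees can be chosen regular. ∎

A *context* is a tree with a hole at a non-root node and with the path to the hole marked. Contexts are multiplied by filling holes, and an infinite product is a tree with a marked branch.

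A *type system* is given by a quantifier rank $m+1$. The *type* of a tree or context is its MSO theory of that rank. There are finitely many types, and each is definable. By the composition theorem [15], the type of a finite or infinite product depends only on the types of its factors, also in the presence of marked nodes and sets. We always take $m$ to be at least the quantifier rank of the formulas under discussion.

By Ramsey's theorem, every tree with a chosen branch has a *factorisation* $Cd_1d_2\cdots$. In it, $C$ has some type $s$, all $d_i$ have one type $e$, and $se=s$, $ee=e$. For a regular tree and an ultimately periodic branch, it can be taken to be $Cc^\omega$ with $C,c$ regular.

**Assumption.** We fix transductions $f,g$ with a common domain $D$ and scattered outputs. These conditions are MSO-expressible, so they can be checked. We only consider types $s,e$ whose factorisations lie in $D$.

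## 3 Ends and Tracks

In this section, we describe the output produced along a branch. The description is modelled on the usual analysis of idempotent loops in copyless transducers. It applies to any finite list of definable words, and we first use it for $f$ and $g$ together.

The *colour* of a position in a context is the theory of rank $m$ of the context with that position marked. It also records the word and the copy to which the position belongs. In $Cd_1d_2\cdots$, positions from $d_i$ have *index* $i$, and those from $C$ have index 0. An end *lies on* a branch if, for every node of the branch, some tail comes from the subtree at that node.

**Lemma 3.1 (Tracks).** *Every end lies on exactly one branch. Given $s,e$, the colours occurring in contexts of type $e$ can be effectively partitioned into* tracks *so that the following holds in every factorisation $Cd_1d_2\cdots$ with these types.*

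1. *The ends on the branch correspond bijectively to the tracks.*
2. *Each output has the form $x_0I_1x_1\cdots I_rx_r$, where $I_k$ is a tail of the end of track $k$. The words $x_j$ have only positions of index at most 3, and do not depend on $d_4,d_5,\dots$.*
3. *We have $I_k=h_k(d_3,d_4)\,h_k(d_4,d_5)\cdots$, in mirror order for a left end. The word $h_k(d,d')$ depends only on $s,e,d,d'$. It consists of the positions of $d$ with colours in a fixed subset of $k$, and those of $d'$ with the other colours of $k$.*
4. *Let $r_k(d)$ be the rank of the word formed by the positions of $d$ in track $k$. Then $r_k(dd')=\max(r_k(d),r_k(d'))$, and the end of track $k$ has rank $\limsup_i(r_k(d_i)+1)$.*

In particular, a branch carries at most $K$ ends, where $K$ is the number of colours. We will use finer type systems to restrict which contexts may be exchanged. A factorisation for a finer system is also one for the original system, and its tracks are then understood to be the original ones.

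The first assertion of the next lemma goes back, for frontiers of regular trees, to Heilbrunner [12].

**Lemma 3.2.** *If $t$ is regular, then every factor of $f(t)$ is regular, and every end lies on an ultimately periodic branch.*

*Proof.* An order defined by MSO in a regular tree is automatic, and scattered automatic orders have finite rank [13]. A right end of rank $\rho$ is the first end of rank at least $\rho$ after a suitable position. So its branch is definable from one node, and is ultimately periodic by Rabin's theorems. By Lemma 3.1, the end has arbitrarily small tails $h_k(c,c)^\omega$, where $h_k(c,c)$ is a factor of rank $\rho-1$.

A factor of rank $\rho\ge1$ has finitely many ends of rank $\rho$. Removing such a tail for each leaves finitely many factors of lower rank. The lemma follows by induction on $\rho$. ∎

## 4 From Isomorphisms to Matched Ends

An isomorphism $f(t)\to g(t)$ need not respect the branches on which ends lie. We now show that it can be made to respect them, apart from a restricted class of ends.

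### 4.1 Marking an End

**Definition 4.1.** Let $c,d$ be regular contexts of type $e$ with $r_k(d)\le r_k(c)$. Put $u=h_k(c,c)$ and $z=h_k(c,d)h_k(d,c)$. We say that $d$ *marks* $c$ on track $k$ if
$$u^{\omega^*}z\,u^\omega\not\cong u^{\omega^*}u^\omega .$$
We call $d$ *admissible* for $c$ if $r_j(d)\le r_j(c)$ for every track $j$.

Spell both words at rank $r_k(c)$, and let $q$ be the number of entries contributed by one copy of $u$. Then $d$ marks $c$ exactly when the first spelling has a *defect*, that is, two different entries at distance $q$. If $d,d'$ are admissible, then so is $dc^ad'$. For large $a$, it marks every track marked by $d$ or $d'$.

**Lemma 4.2 (Rigidity).** *Suppose that $f,g$ agree on regular trees. Let $t$ be regular, let $\pi_1,\dots,\pi_l$ be distinct branches with factorisations $C_ic_i^\omega$, and let $d_i$ be admissible for $c_i$. Then some isomorphism $f(t)\to g(t)$ maps, for every $i$, the marked ends on $\pi_i$ onto the marked ends on $\pi_i$.*

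*Proof.* Enlarge the $C_i$ so that the subtrees $c_i^\omega$ are disjoint. Replace each by $c_i^M(d_ic_i^{N_i})^\omega$, where $M$ is much larger than the $N_i$. The resulting tree $t'$ is regular and lies in $D$. Take an isomorphism $\varphi:f(t')\to g(t')$. By Lemma 3.1, only the tails $I_k$ have changed, and by admissibility their ranks have not.

On an unmarked track, the new spelling has no defect, so the tail is isomorphic to the old one. On a marked track, defects recur, separated by defect-free stretches of length at least $N_i-O(1)$. By Fine–Wilf, the period of the end lies between $N_i/2$ and $bN_i$ for a constant $b$.

All other ends occur in a fixed finite set of regular words, so their periods are bounded. Choose the $N_i$ so that the ranges $[N_i/2,bN_i]$ are disjoint and exceed that bound. Then $\varphi$ maps the marked ends on $\pi_i$ onto the marked ends on $\pi_i$.

It remains to undo the replacement. Let $E$ be a marked right end. Let $\kappa$ be the first cut from which its spelling has its eventual period. Then $\varphi(\kappa)$ is the analogous cut for $\varphi(E)$.

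The new spelling is already periodic from a point before its first disagreement with the old one. By Fine–Wilf, $\kappa$ precedes that disagreement by at most $O(N_i)$ entries. So, for large $M$, both $\kappa$ and $\varphi(\kappa)$ are preceded by long stretches of the old periodic spellings. The map $\varphi$ identifies these stretches. By Fine–Wilf again, the old spellings continue identically from $\kappa$ and from $\varphi(\kappa)$.

We can therefore replace the tails starting at these two cuts by the old tails, which are isomorphic. Doing so for every marked end gives the required isomorphism. ∎

### 4.2 Tame and Wild Ends

Some ends cannot be marked. For example, inserting a small ordinal into an infinite sum of larger ones has no effect. The next lemma says that this is essentially the only obstruction.

**Definition 4.3.** Let $\Lambda$ be a finite set of nonempty regular words. An end is *$\Lambda$-tame* if its germ occurs in some $w^L$, where $w\in\Lambda$ and $L$ or its reverse is locally well-ordered. Otherwise it is *wild*.

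Tameness is preserved by isomorphisms. It is also MSO-definable. Indeed, a tame end has one of the finitely many germs of a word in $\Lambda$, or has a tail $w^L$. The copies of $w$ in such a tail can be encoded by colouring neighbouring copies differently.

**Lemma 4.4 (Dichotomy).** *Given a type system, types $s,e$ and a track $k$, one can compute one of the following:*

- **(M)** *regular contexts $c_1,c_2$ of type $e$ such that $c_2$ marks $c_1$ on $k$;*
- **(T)** *a finite set $\Lambda$ such that the end of track $k$ is $\Lambda$-tame in every factorisation with types $s,e$.*

*Proof (Sketch).* If (M) is impossible, every word produced on the track is a factor of a power of every word of higher rank produced there. Unbounded ranks give a loop $y_{n+1}=\alpha y_n^\omega\beta$. The factor property then forces $y_n^\omega$ to be, apart from a prefix, an ordinal power of one word. See Appendix B. ∎

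To use the contexts in (M), we must make them admissible on all tracks at once.

**Lemma 4.5 (Levels).** *Suppose that, for every type system and all $s,e$, we can compute finitely many regular contexts of type $e$, called witnesses. Then we can compute type systems $\mathcal T_0,\dots,\mathcal T_K$ and assign to each branch an MSO-definable level $i\le K$, with the following property. For each regular $\mathcal T_i$-factorisation $Cc^\omega$ of the branch, the witnesses for its types are admissible for $c$.*

*Proof.* Put $n_0=0$. Choose $\mathcal T_i$ fine enough to determine every value $\min(r_j(d),n_i+1)$. Choose $n_{i+1}>n_i$ bounding all $r_j$ on the witnesses for $\mathcal T_i$.

A branch has at most $K$ ends. So for some $i\le K$, none has rank in $(n_i+1,n_{i+1}+1]$. Take the least such $i$. If $r_j(c)\le n_i$, each witness has the same value of $r_j$ as $c$. Otherwise $r_j(c)>n_{i+1}$. ∎

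Apply this to the contexts from (M). **From now on**, $\Lambda$ is a nonempty finite set containing the sets obtained in (T) for $\mathcal T_0,\dots,\mathcal T_K$.

**Proposition 4.6.** *In a regular tree, every ultimately periodic branch has a factorisation and an admissible context that marks all its wild ends.*

*Proof.* Factorise the branch as $Cc^\omega$ at its level. A wild track has admissible witnesses $c_1,c_2$. Consider $d_N=c_1^ac_2c_1^Nc_2c_1^a$, for a fixed large $a$. Spelled at rank $r_k(c_1)$, its track word contains two consecutive defects at distance at least $N-O(1)$.

If $d_N$ does not mark $c$, this word is a factor of $h_k(c,c)^{\omega^*}h_k(c,c)^\omega$. By (R2), that is possible for only finitely many $N$. So some $d_N$ marks the track. Combine the contexts obtained for the different wild tracks. ∎

### 4.3 Gaps

On each branch, match the $i$-th wild end of $f(t)$ with the $i$-th wild end of $g(t)$. Consider the following MSO-expressible condition.

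> **(A)** For every $t\in D$, this matching $\mu$ is an order-preserving bijection between all wild ends of $f(t)$ and all wild ends of $g(t)$.

An initial segment $\Theta$ of the wild ends of $f(t)$ determines a *gap*: the set of positions after the ends in $\Theta$ and before the other wild ends. Under (A), its *partner* is the gap of $\mu(\Theta)$. Each output is the ordered sum of its gaps. Hence $f(t)\cong g(t)$ whenever (A) holds and all partners are isomorphic.

**Proposition 4.7.** *If $f,g$ agree on regular trees, then (A) holds. Moreover, for regular $t$, each gap is mapped onto its partner by some isomorphism $f(t)\to g(t)$.*

*Proof.* Let $t$ be regular. By Lemma 4.2 and Proposition 4.6, for any finite set of branches there is an isomorphism preserving the wild ends on each. It agrees with $\mu$ on those branches. Taking two branches proves (A) for regular trees, and Rabin's theorems extend it to all trees.

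Let $\kappa,\kappa'$ be the left boundaries of a gap and its partner. If $\Theta$ is empty, every isomorphism maps $\kappa$ to $\kappa'$. If $\Theta$ has a maximum, every isomorphism that agrees with $\mu$ there does so.

Otherwise $\kappa$ carries a right end, of rank $\rho$ say. Choose $E\in\Theta$ so late that $\kappa$ is the first cut after $E$ of rank at least $\rho$, and so that the analogous statement holds for $\mu(E)$ and $\kappa'$. All isomorphisms $\varphi$ with $\varphi(E)=\mu(E)$ send $\kappa$ to the same cut. For any $E'\in\Theta$, one of them also agrees with $\mu$ on $E'$. Hence $\varphi(\kappa)\ge\kappa'$, and equality follows by symmetry.

The right boundary is treated in the same way. The two boundaries together impose only finitely many constraints on $\varphi$. ∎

## 5 From Gaps to Weighted Sequences

Assume (A). An end of a gap is *inner* if it is not at the boundary of the gap. All inner ends are tame, and we use this to simplify the gap.

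### 5.1 Flat Words

Let $n$ be the largest rank of a word in $\Lambda$. Call a cut of $f(t)$ or $g(t)$ *high* if its rank exceeds $n$. For $w\in\Lambda$, put $W=w^{\omega^j}$, where $j=n+1-\operatorname{rank}(w)$.

A *$W$-jump* is an interval isomorphic to $W$ whose two boundaries are high. A *$W$-run* is a maximal interval that is a locally well-ordered sum of $W$-jumps. The order of its jumps is its *weight*. Mirror runs are defined from $w^{(\omega^j)^*}$, and their weights are read from right to left. Thus all weights are locally well-ordered.

Runs are disjoint and are preserved by isomorphisms. Their ends are tame, so each run lies in one gap. Moreover:

- A tame end of rank above $n+1$ has a tail inside a run. In its tail $w^L$, the high cuts are the cuts of $L$ of rank at least $j$. They accumulate at the end, and consecutive ones bound a jump.
- Tame ends of rank at most $n+1$ have finitely many germs, all periodic. A finite-rank end of a locally well-ordered order has a tail $\omega^i$ or $\omega^{i-1}\cdot\omega^*$.

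A *flat word* is a word of finite order type or of type $\omega$, $\omega^*$ or $\mathbb Z$, some of whose positions carry weights.

**Lemma 5.1.** *Each gap has a flat word whose weighted positions are its runs, such that:*

1. *an isomorphism $f(t)\to g(t)$ mapping one gap onto another induces an isomorphism of their flat words, including weights;*
2. *gaps with isomorphic flat words are isomorphic.*

*The flat word and its weights are effectively MSO-definable, using parameters that choose representative positions.*

*Proof.* Replace each run by one letter recording its kind, and attach its weight. The remaining inner ends have rank at most $n+1$. Their germs are periodic, finite in number, and do not involve these letters.

We now apply a condensation step in the style of [16, 3]. Choose finitely many primitive, pairwise non-conjugate finite words $p$ representing the inner germs of rank 1. A suitable list can be found by search, since its sufficiency is an MSO property. A *block* is a maximal interval of positions at finite distance from each other. In each block with an inner end, proceed as follows.

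- If the block is $p^{\omega^*}p^\omega$, replace it by a new letter.
- Otherwise, replace the longest tail $p^\omega$ of an inner right end by a new letter. Then do the same for the longest remaining tail $p^{\omega^*}$ of an inner left end.

Each new letter records the word it replaces. The step is invariant under isomorphism and is undone by substitution. It removes the inner ends of rank 1 and lowers the ranks of the other inner ends. Since it acts block by block, their germs remain periodic and finite in number. After $n+1$ steps no inner end remains.

For definability, use parameters selecting one position in each jump, each run and each replaced segment. ∎

An *enriched input* consists of a tree, a position of $f(t)$ or $g(t)$ selecting two partner gaps, and these parameters. Write $F,F'$ for the two flat words.

### 5.2 Alignments

**Proposition 5.2.** *There is an algorithm that either correctly reports that $f,g$ differ on a regular tree, or returns a counting formula defining maps $F\to F'$, called* alignments*, such that:*

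1. *every enriched input has an alignment, and each alignment is an order isomorphism preserving letters;*
2. *if $f,g$ agree on regular trees, then aligned positions have isomorphic weights whenever the input and the witnesses of the formula are regular.*

*Proof (Sketch).* Only type $\mathbb Z$ is difficult. There we insert a recognisable pattern far to the right. This determines the shift by a count, and admissibility keeps the weights unchanged. See Appendix C. ∎

## 6 Comparing the Weights

It remains to compare the weights of aligned positions, which we call *aligned pairs*.

Let $B$ be locally well-ordered. Write $\lambda(B)$ for the rank of its left end, with value 0 if there is none. For $\zeta\geq1$, let $\nu_\zeta(B)$ count the right ends of rank $\zeta$ that are followed by no right end of higher rank. Let $\nu_0(B)$ count the positions followed by no right end. For an ordinal, these are the coefficients of its Cantor normal form.

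A pair $(B,B')$ has a *$\zeta$-discrepancy* in either of two cases:

- $\lambda(B)\ne\lambda(B')$, and the larger value is $\zeta$;
- $\nu_\zeta(B)$ and $\nu_\zeta(B')$ are finite and different.

In the second case, the discrepancy is *gated* if both orders have a right end of rank above $\zeta$.

**Lemma 6.1.** *We have $B\cong B'$ if and only if there is no discrepancy and, when $\lambda=\lambda(B)$ is a limit ordinal, the left germs agree. For limit $\lambda$, let $U,U'$ be tails of the left ends whose right ends all have rank below $\lambda$. The germs agree if and only if $\nu_\zeta(U)=\nu_\zeta(U')$ for all sufficiently large $\zeta<\lambda$.*

*Proof.* A tail $U$ as in the statement is the sum of the orders $\omega^\zeta\cdot\nu_\zeta(U)$ in decreasing order of $\zeta$. This gives the last assertion.

Suppose there is no discrepancy. The value $\nu_\zeta(B)$ is infinite exactly when $\lambda=\zeta+1$ and no right end has rank above $\zeta$. In that case $B'$ has no such end either, so all the values $\nu_\zeta$ agree.

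If $\lambda=0$, use Cantor normal form. Otherwise write $B=G+\alpha$ and $B'=G+\alpha'$, with ordinals $\alpha,\alpha'$ and a common tail $G$ whose right ends have rank below $\lambda$. For $\lambda=\xi+1$, take $G=\omega^\xi\cdot\omega^*$. The values $\nu_\zeta$ show whether $\alpha\ge\omega^\lambda$, and if so they determine $\alpha$. If not, they determine $B$, by the sum above or by $B\cong G+\alpha_0$ with $\alpha_0<\omega^\xi$. The converse is immediate. ∎

**Proposition 6.2.** *Let a counting formula define a family of pairs $(B,B')$ of locally well-ordered suborders of $f(t),g(t)$ or of their reverses.*

1. *The set of finite $\zeta$ at which some pair has a discrepancy is effectively ultimately periodic. Each such $\zeta$ has a regular witness.*
2. *It is decidable whether some pair has a discrepancy at an infinite ordinal. If so, then for every countable limit $\zeta$ there are a pair with a $\zeta$-discrepancy and $\rho\in\{\zeta,\zeta+\omega\}$ such that $B$ or $B'$ has rank $\rho$, and both outputs have rank at most $\rho$.*
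3. *If some pair has different ranks, one of them infinite, then some regular witness has different ranks.*

*Parts 1 and 2 also hold for gated discrepancies.*

*Proof (Sketch).* Record whether each end on a branch has rank below, equal to or above $\zeta$. The realisable records determine whether a discrepancy exists. For finite $\zeta$, they evolve by a finite-state rule. For limit $\zeta$, they form one computable set. See Appendix D. ∎

**Lemma 6.3.** *Suppose that no aligned pair has a discrepancy. Then it is decidable whether all aligned pairs are isomorphic. If they are not, some non-isomorphic aligned pair has an infinite rank $\rho$ on an input whose outputs have rank at most $\rho$.*

*Proof.* By Lemma 6.1, only left ends of limit rank matter. The two left ends of such a pair lie on one branch. Otherwise, replacing a distant subtree on one of the branches by a regular subtree of the same type would create a discrepancy.

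Use types that determine the MSO part of the formula for aligned pairs, and apply Lemma 3.1 to $B,B'$. By Lemma 2.1, we can list the tuples $(s,e,k,k')$ such that some aligned pair has its left ends on one branch, with these types and tracks. For a context $d$ of type $e$, let $U(d),U'(d)$ be the orders formed by its positions in $k,k'$.

We claim that some aligned pair has different left germs of limit rank exactly when, for some listed tuple, the pairs $(U(d),U'(d))$ have gated discrepancies at infinitely many finite ordinals or at an infinite one. Proposition 6.2 decides this condition.

Suppose the germs differ and have rank $\lambda$. Then their tails have different values $\nu_\zeta$ for arbitrarily large $\zeta<\lambda$. Take such a $\zeta$ above the ranks in the first few contexts of the tails. A long enough product $d$ of the subsequent contexts contains, on both tracks, a right end of rank above $\zeta$ and all the ends counted by $\nu_\zeta$. It has a gated $\zeta$-discrepancy.

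Conversely, Proposition 6.2 gives contexts $d_j$ with gated discrepancies at $\zeta_1<\zeta_2<\cdots$, such that all output ends inside $d_j$ have rank below $\zeta_{j+1}$. Fix a regular context $c$ of type $e$, and assume $\zeta_1$ exceeds its ranks. In a regular witness for the tuple, replace a distant part of the branch by $c^4d_1c\,d_2c\cdots$.

On tracks $k,k'$, the later contexts $d_{j+1},d_{j+2},\dots$ lie to the left of $d_j$, while the earlier ones have ranks below $\zeta_j$. So the two tails differ in every $\nu_{\zeta_j}$. Their left ends have rank $\rho=\sup_j\zeta_j$, and no output end has higher rank. ∎

## 7 Combining the Reductions

We first treat regular inputs, and then add the tests at infinite ranks.

**Theorem 7.1.** *For MSO transductions $f,g$ from infinite trees to countable scattered words, the following are equivalent and decidable:*

1. *$f,g$ agree on all regular trees;*
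2. *$f,g$ agree on all trees for which both outputs have finite rank;*
3. *for every $t$, the words $f(t)$ and $g(t)$ satisfy the same MSO sentences.*

*Proof.* Compute $\Lambda$, test (A), and run the algorithm of Proposition 5.2. Then test that no aligned pair has a discrepancy at a finite ordinal. If a test fails, (1) fails, by Propositions 4.7, 5.2 and 6.2.

Suppose all tests succeed and the outputs on $t$ have finite rank. Aligned weights are then isomorphic by Lemma 6.1. Partner gaps are isomorphic by Lemma 5.1, so $f(t)\cong g(t)$. This proves (2), which implies (1) by Lemma 3.2.

If a sentence distinguishes the outputs on some tree, it does so on a regular tree. Conversely, regular words are determined by MSO sentences. Hence (1) and (3) are equivalent. ∎

**Theorem 7.2.** *It is decidable whether two MSO transductions from infinite trees to countable scattered words produce isomorphic outputs on every input.*

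*Proof.* Run the tests of Theorem 7.1, and answer negatively if one fails. Otherwise, use Proposition 6.2 and Lemma 6.3 to decide whether all aligned pairs are isomorphic. If they are, then $f,g$ agree everywhere, by Lemma 5.1 and (A).

If they are not, we obtain a tree $t$ and a non-isomorphic aligned pair $(B,B')$. One of its members has an infinite rank $\rho$, and both outputs have rank at most $\rho$. We show that $f(t)\not\cong g(t)$.

Each output has finitely many cuts of rank $\rho$, and hence finitely many runs whose weight has rank $\rho$. Choose an alignment for each pair of partner gaps, including the alignment that gives $(B,B')$. Together they form an order-preserving bijection between all runs. By Proposition 6.2(3) and the success of the finite tests, this bijection preserves infinite ranks of weights. So it matches the runs of rank $\rho$ in increasing order.

Any isomorphism $f(t)\to g(t)$ must match these finitely many runs in the same way. It would map the run of $B$ onto the run of $B'$, giving $B\cong B'$. This is a contradiction. ∎

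**Corollary 7.3.** *Equivalence is decidable for MSO transductions with scattered outputs on any MSO-definable class of countable words. For transductions with set parameters, it is decidable whether the output is independent of the parameters.*

*Proof.* Every countable word is the set of marked nodes of some tree, read in infix order. Compose the transductions with this decoding. For the second assertion, put two choices of parameters into the input and compare the resulting outputs. ∎

## 8 Conclusion

We have decided equivalence of MSO transductions with countable scattered outputs, both on all inputs and on regular inputs. The proof matches wild ends by the branches that produce them. The remaining unbounded absorption occurs inside ordinal powers, whose exponents can be compared effectively.

Inputs may be dense, but we have not settled the case of dense outputs. There a word can contain a copy of its own square, and the rank argument behind marking no longer applies. We have also made no attempt to obtain good complexity bounds.

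## Appendix

### A Detailed Proofs from Section 3

*Proof of Lemma 3.1.* Fix a subtree or a context inside the input. By composition, a position outside it compares in the same way with all inside positions of one colour. Thus the inside positions form finitely many intervals. Each end therefore has a tail entirely inside or entirely outside any given subtree. Since a node carries finitely many positions, the subtrees containing a tail determine a unique branch.

Now fix a factorisation. All contexts of type $e$ have the same colours. By composition, letters depend only on colours, the order within $d_i$ depends only on $d_i$, and the order between $d_i$ and $d_{i+1}$ depends only on colours. Moreover:

> $(*)$ If $x$ has index $i$ and $y$ has index at least $i+2$, their order depends only on $x$ and the colour of $y$. For $i\ge1$, it depends only on the two colours.

Consequently, the positions of each colour converge from one side to an end on the branch. Every end on the branch arises this way, since some colour is cofinal in it. Define a track as the set of colours converging to one end. By $(*)$, the tracks depend only on $s,e$. This proves (1).

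Let track $k$ converge to a right end $E$. By $(*)$, each position in $k$ precedes all positions in $k$ whose index is larger by at least two.

Suppose $y<x<E$, where $y$ is in $k$ and has index $j\ge4$. If $x$ had index at most $j-2$, then $(*)$ would put it after all late positions of the colour of $y$. This is impossible. So $x$ has index at least $j-1$.

It follows that $x$ comes after a position of the colour of $y$ with index $j-3$. It also comes before late positions of that colour. By $(*)$, the two colours interleave cofinally, so $x$ is in $k$.

For $j\ge4$, let $I_k^j$ consist of the $x$ with $y\le x<E$ for some $y$ in $k$ of index at least $j$. We have shown that this interval contains all positions in $k$ of index at least $j$, some of index $j-1$, and no others. Which positions of index $j-1$ belong to it depends only on their colours. Put
$$I_k=I_k^4,\qquad h_k(d_{j-1},d_j)=I_k^j\setminus I_k^{j+1}.$$
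Parts (2) and (3) follow.

Finally, each $h_k(d,d')$ is a finite concatenation of intervals from $d$ and from $d'$. Its ends are exactly the ends of these intervals. This gives (4). ∎

### B Detailed Proofs from Section 4

*Proof of Lemma 4.4.* Both outcomes can be verified effectively: (M) is an inequality of regular words, and (T) is an MSO statement. We may therefore search for both. By Rabin's theorems, it suffices to prove (T) for regular trees $Cc^\omega$, assuming that (M) is impossible.

Write $r=r_k$ and $u(c)=h_k(c,c)$. If $r(d)\le r(c)$, then no power of $d$ marks $c$. Hence every $u(d)^j$ is a factor of $u(c)^{\omega^*}u(c)^\omega$.

If $r(d)=r(c)$, Fine–Wilf shows that the two germs agree. So there is at most one germ of each rank. If $r$ is bounded, we finish by putting their periodic words into $\Lambda$.

Assume that $r$ is unbounded. When $r(d)<r(c)$, the factor $u(d)^j$ lies between neighbouring cuts of rank $r(c)$. Therefore
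$$u(d)^j\text{ is a factor of }u(c)^2\text{ for all }j.\tag{B1}$$

**Finding a loop.** A regular context with large $r$ contains, in track $k$, an end of large rank. Factorise the branch of that end. A late context on it contains, in that end's track, an end of rank one less. Repeating this gives an arbitrarily long chain of nested branches.

For two branches in the chain, each tail $I_j$ of the inner branch lies in one track of the outer branch. This defines a map from inner tracks to outer tracks, and these maps compose. By Ramsey's theorem, a long enough chain contains three branches with the same types $s',e'$ and the same map $\sigma$ for all three pairs. Thus $\sigma\circ\sigma=\sigma$.

We obtain regular contexts $P$ of type $e'$ and $O$ of type $e$. Each has a distinguished subtree that may be replaced by any infinite product of contexts of type $e'$. Their track maps are $\sigma$ and some $\tau$, respectively. The chain also gives a fixed point of $\sigma$ that $\tau$ sends to $k$.

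Fix a regular $c_0$ of type $e'$. Let $P[c_1,c_2,\dots]$ be obtained by substituting
$$c_0^3(c_0c_1c_0)(c_0c_2c_0)\cdots,$$
and define $O[c_1,c_2,\dots]$ likewise. The inner tail on a right track $j$ is $y_j(c_1)y_j(c_2)\cdots$, where
$$y_j(c)=h_j(c_0,c_0)\,h_j(c_0,c)\,h_j(c,c_0).$$

Put $b_0=c_0$ and $b_{n+1}=P[b_n,b_n,\dots]$. By Lemma 3.1, $y_i(b_{n+1})$ is a concatenation of fixed words and one copy of each inner tail $j$ with $\sigma(j)=i$.

If $i$ is not fixed by $\sigma$, it has no preimage, so $y_i(b_n)$ is constant for $n\ge1$. If $i$ is fixed, none of its other preimages is fixed. For a fixed right track $i$, writing $y_n=y_i(b_n)$, we therefore have
$$y_{n+1}=\alpha\,y_n^\omega\,\beta\qquad(n\ge1)$$
with fixed regular words $\alpha,\beta$.

**Solving the recurrence.** Let $i$ be such a track with $\tau(i)=k$. Take $n$ large enough that $y_n$ has higher rank than $\alpha,\beta$.

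For every $N$, substitution in $O$ gives a regular context whose inner tail on $i$ is $(y_ny_{n+1}^N)^\omega$. The values of $r$ on these contexts are bounded independently of $N$. By (B1), all these tails are factors of one regular word, so their periods are bounded.

As in the proof of Lemma 4.2, this means that inserting $y_n$ between copies of $y_{n+1}$ creates no defect. Since $y_{n+1}$ has a single cut of maximal rank, we get
$$\beta\,y_n\,\alpha\,y_n^\omega\cong\beta\alpha\,y_n^\omega .$$

Put $z_n=y_n^\omega$ and $w_n=\beta\alpha z_n$. Apply the last identity at $n+1$, and compare the prefixes ending at the first cut of rank $\operatorname{rank}(z_n)$. This gives $\beta\alpha z_n\cong\beta\alpha\alpha z_n$. Hence
$$z_{n+1}\cong\alpha z_nw_n^\omega,\qquad w_{n+1}\cong\beta\alpha\alpha z_nw_n^\omega\cong w_n^\omega .$$
For a fixed large $n$ and all $l\ge1$, it follows that
$$z_{n+l}\cong\alpha^l\,z_n\,w_n^{\omega^l}.$$
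Left tracks satisfy the mirror statement.

**Deducing tameness.** Put $o_n=O[b_n,b_n,\dots]$. Then $r(o_n)$ tends to infinity. Apply Lemma 3.1 to the inner branches of three consecutive copies of $o_n$. It shows that $u(o_n)^2$ is a factor of a concatenation of boundedly many words $w^L$. Here $w$ ranges over a fixed finite set, and $L$ is an ordinal or a reversed ordinal.

Given a regular $d$, apply (B1) with $r(o_n)>r(d)$ and $j$ large. We find that $u(d)^4$ is a factor of a single $w^L$.

Suppose $r(d)$ exceeds the ranks of all these words $w$. Then cuts of rank $r(d)$ lie between copies of $w$. The interval between corresponding cuts in consecutive copies of $u(d)$ is thus $w^{L'}$, for an interval $L'$ of $L$. So $u(d)^\omega$ has a tail $w^{L'\cdot\omega}$, and its end is tame.

The remaining ranks contribute finitely many germs. Add their periodic words to $\Lambda$. ∎

### C Detailed Proofs from Section 5

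*Proof of Proposition 5.2.* Suppose that $f,g$ agree on regular trees. By Proposition 4.7 and Lemma 5.1, $F\cong F'$ with weights on every regular enriched input. We derive several decidable conditions from this. By Lemma 2.1, each holds on all inputs if it holds on regular ones. The algorithm reports a regular counterexample if one of them fails.

First, $F,F'$ have the same order type. If they have a first or last position, align them by counting from it.

Suppose they have type $\mathbb Z$. Use types and tracks for $f,g,F,F'$ together. Let $\pi$ be the branch of the right end of $F$, and let $k$ be its track.

A run represented in $k$ at a late index $i$ lies between positions of the same colour at indices $i-2$ and $i+2$. So its weight depends only on $d_{i-3},\dots,d_{i+3}$. In particular, a regular tree $Cc^\omega$ gives a periodic weighted germ with regular weights. For all types $s,e$, a search therefore finds one of the following:

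- **(a)** a primitive finite weighted word $p$ such that $F$ always has a tail $p^\omega$;
- **(b)** regular contexts $c_1,c_2$ giving different weighted germs $p_1^\omega,p_2^\omega$.

Apply Lemma 4.5 to the witnesses in (b), and factorise $\pi$ at its level.

In case (a), $F'$ must also have a tail $p^\omega$. Align the first positions of the longest such tails. If $F$ is entirely periodic, so is $F'$, and we align any two positions at which such tails begin. Extend by equal distances. On regular inputs, these alignments preserve weights.

Consider case (b). Exchanging $c_1^\omega$ and $c_2^\omega$ changes the right germ of $F$, and hence that of $F'$. So the right end of $F'$ also lies on $\pi$, on a track $k'$, with the same two germs. Let $a(d),a'(d)$ count the positions of $d$ in $k,k'$.

For large $N$, a product $c_1^Nc_2^N$ produces a factor of $p_1^\omega$ followed, within bounded distance, by a factor of $p_2^\omega$, both of length at least $N/2$. Call the first position of the maximal $p_2$-periodic factor containing the latter a *switch*. By Fine–Wilf, it lies within bounded distance of the junction. Switches are defined from the weighted word, so isomorphisms preserve them.

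For regular $C,d$ and large $N$, consider
$$C\,c_1^Nc_2^N\,d\,c_1^Nc_2^\omega .$$
The last two switches are at distance $N\,a(c_1c_2)+a(d)$ in $F$, and at distance $N\,a'(c_1c_2)+a'(d)$ in $F'$. Thus
$$a(d)=a'(d)\tag{C1}$$
for regular $d$, and hence for all $d$ of type $e$.

For a position $x$ of $F$, let $\ell(x,i)$ count the positions after $x$ with index at most $i$. Define $\ell'(y,i)$ in $F'$ likewise. By (C1), the difference $\ell(x,i)-\ell'(y,i)$ is constant once $i$ exceeds the indices of $x,y$.

If $c_1^Nc_2^N$ is inserted after index $i$, its switch is at distance $\ell(x,i)+\sigma_N$ from $x$, and at distance $\ell'(y,i)+\sigma'_N$ from $y$. The numbers $\sigma_N,\sigma'_N$ are computable from $s,e,c_1,c_2,N$. By (C1), $\delta=\sigma'_N-\sigma_N$ is constant for large $N$. Align $x$ with $y$ when
$$\ell(x,i)-\ell'(y,i)=\delta .$$
This defines a shift by a counting formula, with the factorisation as a witness.

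Let $x,y$ be aligned in a regular input with a regular factorisation. Regroup the factorisation so that it ends in $c^\omega$. Insert $c_1^Nc_2^N$ far along this tail. An isomorphism of the resulting flat words preserves the last switch, and therefore maps $x$ to $y$.

The insertion changes neither the letter nor the weight at $x$. Indeed, for a sufficiently distant insertion, the run of $x$ is affected only inside tails that it contains. If such a tail lies within one jump, preservation of types keeps that interval a $W$-jump. Otherwise the tail is, apart from a bounded part, an $\omega$- or $\omega^*$-product of copies of an ordinal power of $W$, or the mirror image of one. By admissibility, the inserted power has no higher rank, so it is absorbed.

The same holds at $y$. This proves (2), and shows that letters agree on regular inputs. Lemma 2.1 then gives (1). ∎

### D Detailed Proofs from Section 6

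*Proof of Proposition 6.2.* Add to the input the sets quantified in the counting formula, the sets $B,B'$, and final segments $Z\subseteq B$, $Z'\subseteq B'$. Use types that determine the MSO part of the formula. Tracks now refer to $B,B'$. Replacing a subtree without counted nodes by one of the same type preserves the formula.

Fix regular representatives for all types of trees and contexts. Let $n_*$ bound the ranks of all ends that arise inside the representative trees and the ω-powers of representative contexts.

**Step 1: Trimming.** Let $Y,Y'$ be suborders determined by colours. Suppose that $\operatorname{rank}Y>\operatorname{rank}Y'$ and that $Y$ has infinite rank. For any $N$, finitely many replacements give $\operatorname{rank}Y'\le n_*$ and $\operatorname{rank}Y\ge N$.

To see this, let $\xi=\operatorname{rank}Y'>n_*$. Only finitely many branches carry ends of $Y'$ of rank $\xi$. Replace a distant subtree on each by a representative. On a branch whose factorisation we wish to keep, use the ω-power of the representative context. This lowers the rank of $Y'$.

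At the same time, we can preserve an end of $Y$ of any prescribed positive rank below $\operatorname{rank}Y$. There are infinitely many such ends, and boundedly many on each branch. While $\xi$ is infinite, preserve one of rank $\xi$. After finitely many steps, $Y'$ has finite rank and $Y$ still has infinite rank. Boundedly many further steps finish the argument.

Taking $\{Y,Y'\}=\{B,B'\}$ and applying Lemma 2.1 proves (3).

**Step 2: Inflating.** Let $\mathcal C$ be an MSO-definable set of contexts of type $e$. It is decidable whether $r_k$ exceeds every natural number on $\mathcal C$. If it does, then for every countable $\xi$ some member has $r_k\ge\xi$, while all output ends inside it have rank below $\xi+\omega$.

Use finer types that define $\mathcal C$. Suppose $r_k$ exceeds the number of triples $(s',e',k')$ on some member, and hence on a regular member. The chain of branches from Appendix B then repeats a triple. We obtain contexts $P,O$ with distinguished subtrees, such that inner track $k'$ lies in track $k'$ of $P$ and in track $k$ of $O$. Every substitution of contexts of type $e'$ in $O$ gives a member of $\mathcal C$.

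Build contexts $b_\xi$ by transfinite induction. At a successor stage, substitute $b_\xi^\omega$ in $P$. At a limit stage, substitute $b_{\xi_1}b_{\xi_2}\cdots$ for a cofinal sequence. Then $r_{k'}(b_\xi)\ge\xi$, and all ranks inside $b_\xi$ are below $\xi+\omega$. Substitution in $O$ proves the claim. The threshold just used also decides unboundedness.

**Step 3: Transfer.** A *profile* consists of types $s,e$ and a sign $<$, $=$ or $>$ for each track. Let $\mathcal P(\zeta)$ be the set of profiles realised by comparing the ranks of the ends on a branch with $\zeta$.

Suppose $\zeta,\zeta'>n_*$ and $\mathcal P(\zeta)\subseteq\mathcal P(\zeta')$. Given an input and finitely many branches, choose incomparable distant nodes on their factorisations. Replace by representatives all maximal subtrees that are disjoint from the subtrees at these nodes and contain no counted node. At each chosen node, substitute a product realising the same profile at $\zeta'$. Drop finitely many of its initial contexts, so that each $r_k(d_i)$ is below the rank of the end of track $k$.

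The ends on the chosen branches now compare with $\zeta'$ as they previously compared with $\zeta$. Every other end has rank at most $n_*$, or belongs to one of their tracks and has lower rank than that track's end.

This transfers a $\zeta$-discrepancy to a $\zeta'$-discrepancy. For a discrepancy in $\lambda$, choose the branches of the left ends. For a discrepancy in $\nu_\zeta$, let $Z,Z'$ begin after the last right ends of rank above $\zeta$, or be the whole orders if there are none. Choose the branches of those last ends, of the left ends, and of the finitely many ends of rank $\zeta$ in $Z,Z'$. Membership in $Z,Z'$ is constant on each track. Hence the counts are preserved, and so is gating.

**Step 4: Finite ranks.** For finite $\zeta$, the set $\mathcal P(\zeta)$ is computable by Rabin's theorem. The existence of a $\zeta$-discrepancy is expressed by a counting formula.

A profile belongs to $\mathcal P(\zeta+1)$ exactly when one context $d$ has values $r_k(d)$ with those signs relative to $\zeta$. One direction uses $d^\omega$. The other groups sufficiently many late contexts.

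For each track with $r_k(d)\ge\zeta$, choose an end in $d$ of rank $r_k(d)$. Apply Step 3 to their branches, keeping the hole. For finite $\zeta,\zeta'>n_*$, this shows that
$$\mathcal P(\zeta)=\mathcal P(\zeta')\ \Longrightarrow\ \mathcal P(\zeta+1)=\mathcal P(\zeta'+1).$$
Compute these finite sets until one repeats. Step 3 and Lemma 2.1 now give (1).

**Step 5: Infinite ranks.** Order the signs as $<$, $=$, $>$. Let $\mathcal P_\infty$ consist of the profiles with the following property. For each track $k$ with sign $=$ or $>$, the value $r_k$ is unbounded on the contexts in which all tracks of lower sign have $r_j\le n_*$. This set is computable by Step 2.

For infinite $\zeta$, we have $\mathcal P(\zeta)\subseteq\mathcal P_\infty$. Indeed, apply Step 1 to a distant tail of track $k$ and to the tracks of lower sign.

Conversely, let $\zeta$ be a countable limit, and take a profile in $\mathcal P_\infty$. Interleave the following contexts supplied by Step 2.

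- For each track with sign $=$, use contexts whose ranks on that track tend to $\zeta$. All their ranks are below $\zeta$, and tracks with sign $<$ stay at most $n_*$.
- For each track with sign $>$, use contexts whose ranks on that track tend to $\zeta+\omega$. All their ranks are below $\zeta+\omega$, and tracks of lower sign stay at most $n_*$.

If there are no such tracks, use the representative context. The resulting product realises the profile. Thus $\mathcal P(\zeta)=\mathcal P_\infty$, and Step 3 transfers every infinite discrepancy to every countable limit.

To decide whether one exists, guess finitely many incomparable nodes with no counted node below them. At each, guess a factorised branch and a profile in $\mathcal P_\infty$ with the correct types. Require a discrepancy when the ends on these branches have the guessed signs and all other ends are ignored. This is a counting formula, because each branch contributes boundedly many ends.

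Every infinite discrepancy satisfies this formula. Conversely, the replacements of Step 3, using the products just constructed, turn a model into a $\zeta$-discrepancy. If some track has sign $>$, the largest rank is $\zeta+\omega$. Otherwise it is $\zeta$. In both cases it is attained in $B$ or $B'$ and bounds both outputs. This proves (2), including its gated version. ∎
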